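\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\trace}{\operatorname{tr}}
\newcommand{\apmd}{\operatorname{ap}\operatorname{md}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Area minimizing surfaces spanning arbitrary Jordan curves]{Area minimizing surfaces spanning arbitrary Jordan curves in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

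\begin{abstract}
We solve the Plateau-Douglas problem for arbitrary disjoint Jordan curves, rectifiable or not, and for orientable as well as non-orientable surfaces. The ambient space may be any proper metric space, Hadamard space, dual Banach space or ultralimit, and no isoperimetric inequality is assumed. The curves may also intersect, provided that at each multiple point all branches but one are rectifiable. This generalizes theorems of Fitzi-Wenger and Creutz-Fitzi, which concern rectifiable curves and orientable surfaces in proper spaces. The remaining hypotheses on the space and on the curves cannot be dropped: we construct a real analytic Jordan curve in a Banach space, and a planar curve with a single double point, which bound no disc of least area. We also answer a question of Fitzi-Wenger on area minimizers under Courant's condition of cohesion.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

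\subsection{Introduction}
Given finitely many disjoint Jordan curves, the Plateau-Douglas problem is to span them by a surface which has least area among all surfaces of a prescribed topological type. In Euclidean space it was studied by Douglas \cite{Dou39}, Shiffman \cite{Shi39} and Courant \cite{Cou50}. Non-orientable surfaces and non-rectifiable curves already appear in the classical theory; for the former see also \cite{Ber93}. Jost \cite{Jos85} and Tomi-Tromba \cite{TT88} treated homogeneously regular Riemannian manifolds.

In metric spaces much more is known for discs than for other surfaces. Lytchak-Wenger \cite{LW17} found area minimizing discs spanning Jordan curves in proper metric spaces, and Guo-Wenger \cite{GW20} extended this to many spaces which are not locally compact. Discs spanning rectifiable curves with self-intersections are studied in \cite{Cre22}, \cite{IW26}, \cite{LS26}. For higher topological type, Fitzi-Wenger \cite{FW21} solved the problem in proper metric spaces with a local quadratic isoperimetric inequality. Creutz-Fitzi \cite{CF23} removed the isoperimetric inequality and allowed the curves to intersect. Theirs is the most general result we know of. Like \cite{FW21}, it requires the space to be proper, the curves to be rectifiable and the surface to be orientable.

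The purpose of this paper is to lift these three restrictions. One might hope for a solution in every complete metric space, or at least every Banach space, and for every collection of closed curves. We show that both hopes fail, already for discs.

\subsection{Statement of results}
Unless it is called closed, a surface will be a smooth compact two-dimensional manifold each of whose components has non-empty boundary. It may be disconnected or non-orientable. Let $X$ be a complete metric space. We write $W^{1,2}(M,X)$ for the Sobolev maps from a surface $M$ to $X$, and $\Area(u)$ and $\trace(u)$ for the parametrized Hausdorff area and the trace of such a map. These notions, and the ultracompletions $X_\omega\supset X$, are recalled in Section~\ref{sec:prelim}.

\begin{defn}
A complete metric space $X$ has the retraction property if it has an ultracompletion $X_\omega$ such that the following holds. Whenever $K\subset X$ is compact and $Y\subset X_\omega$ is a separable set containing $K$, there is a $1$--Lipschitz map $Y\to X$ which is the identity on $K$.
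\end{defn}

This is weaker than the hypothesis used for discs in \cite{GW20}, namely that $X$ be a $1$--Lipschitz retract of $X_\omega$. By \cite[Proposition 2.1]{GW20} it therefore holds for proper metric spaces, Hadamard spaces, injective spaces, dual Banach spaces and $L^1$--spaces. It also holds for spaces of continuous functions on compact sets and for all ultralimits, in particular for asymptotic cones; see Section~\ref{sec:basic}.

Let $S$ be the disjoint union of $k\geq1$ circles. A \emph{configuration} in $X$ is a continuous map $\gamma\colon S\to X$. Let $M$ be a surface with $k$ boundary components. A map $\varphi\colon\partial M\to S$ is \emph{weakly monotone} if it is a uniform limit of homeomorphisms. We denote by $\Lambda(M,\gamma,X)$ the set of $u\in W^{1,2}(M,X)$ with $\trace(u)=\gamma\circ\varphi$ for some weakly monotone $\varphi$, and put
$$a(M,\gamma,X):=\inf\{\Area(u):u\in\Lambda(M,\gamma,X)\}\in[0,\infty].$$
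If $\gamma$ is injective then these depend only on the union of Jordan curves $\Gamma=\gamma(S)$, and we also write $\Gamma$ in place of $\gamma$.

An \emph{elementary reduction} of $M$ is obtained by cutting $M$ along a non-contractible simple closed curve in its interior, capping the one or two new boundary circles by discs, and discarding the closed component if one arises. A \emph{reduction} of $M$ is the result of one or more such steps. If $M$ is connected and orientable of genus $p$ then its reductions are all the other orientable surfaces with $k$ boundary components and total genus at most $p$. The \emph{Douglas condition} requires that $a(M,\gamma,X)$ be finite and
\begin{equation}\label{eq:Douglas}
a(M,\gamma,X)<a(M',\gamma,X)\quad\text{for every reduction $M'$ of $M$.}
\end{equation}
For orientable $M$ this is the condition of \cite{CF23}. For rectifiable curves it is also equivalent to that of \cite{FW21}, see Section~\ref{sec:proofs}.

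\begin{thm}\label{thm:main}
Let $X$ be a complete metric space with the retraction property and let $\Gamma\subset X$ be a disjoint union of $k\geq1$ Jordan curves. Let $M$ be a connected surface, orientable or not, with $k$ boundary components. If the Douglas condition holds then there are $u\in\Lambda(M,\Gamma,X)$ and a Riemannian metric $g$ on $M$ such that
$$\Area(u)=a(M,\Gamma,X)$$
and $u$ is infinitesimally isotropic with respect to $g$.
\end{thm}

Infinitesimal isotropy is the metric version of weak conformality, see Section~\ref{sec:Sobolev}. It depends only on the conformal class of $g$, so $g$ may be taken to have constant curvature and geodesic boundary. The theorem contains \cite[Theorem 1.2]{FW21} and \cite[Theorem 1.2(iii)]{CF23}. If $X$ admits a local quadratic isoperimetric inequality, as Hadamard spaces and Banach spaces do, then $u$ is locally H\"older continuous in the interior and continuous up to the boundary. This follows from \cite[Theorem 1.4]{FW21}, whose proof is local and needs neither properness nor rectifiability.

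We deduce Theorem~\ref{thm:main} from the next result, which allows multiple points and does not assume the Douglas condition.

\begin{thm}\label{thm:general}
Let $X$ be a complete metric space with the retraction property and $\gamma\colon S\to X$ a configuration. Suppose there is an open set $U\subset S$ such that
\begin{equation}\label{eq:tame}
\text{$\gamma$ is locally rectifiable on $U$ and injective on $S\setminus U$.}
\end{equation}
Let $M$ be a surface with $k$ boundary components, and let $\hat a$ be the minimum of $a(M',\gamma,X)$ as $M'$ runs over $M$ and its reductions. If $\hat a<\infty$ then there are a surface $M^*$ among these, a map $u\in\Lambda(M^*,\gamma,X)$ and a Riemannian metric $g$ on $M^*$ such that $\Area(u)=\hat a$ and $u$ is infinitesimally isotropic with respect to $g$ outside $u^{-1}(\gamma(\overline U))$.
\end{thm}

Disjoint Jordan curves correspond to $U=\emptyset$, and the rectifiable configurations of \cite{CF23} to $U=S$. For rectifiable $\gamma$ one may also let $U$ be any neighborhood of the set of parameters of multiple points, which gives isotropy on a larger set than in \cite{CF23}. If one does not ask for isotropy then the Douglas condition is usually superfluous, even when the topological type is fixed.

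\begin{cor}\label{cor:fixed}
Let $X$ and $\gamma$ be as in Theorem~\ref{thm:general} and let $M$ be connected with $a(M,\gamma,X)<\infty$. If $k=1$, or $\gamma$ is rectifiable, or $X$ is rectifiably connected, then $\Lambda(M,\gamma,X)$ contains an area minimizer.
\end{cor}

Neither the retraction property nor \eqref{eq:tame} can be omitted. Let $D$ be the open unit disc and note that $\overline D$ has no reductions.

\begin{thm}\label{thm:examples}
\begin{enumerate}
\item[(i)] There are a Banach space $X$ isomorphic to $\ell^1$ and a real analytic Jordan curve $\Gamma\subset X$ such that $a(\overline D,\Gamma,X)$ is finite and not attained.
\item[(ii)] There is a closed curve $\gamma\colon S^1\to\R^2$ with a single double point, and locally rectifiable away from the two parameters of this point, such that $a(\overline D,\gamma,\R^2)$ is finite and not attained.
\end{enumerate}
\end{thm}

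Thus \eqref{eq:tame} cannot be allowed to fail even for one pair of points. We do not claim that our hypotheses are necessary for each individual space or curve.

Finally, we consider Courant's condition of cohesion. Under this condition Fitzi-Wenger obtained a minimizer of the Hausdorff area in proper spaces, and left open whether it can be given a good parametrization, see \cite[Section 8]{FW21} and \cite[Section 1.2]{FW20}. Theorem~\ref{thm:cohesion} below shows that it can.

\subsection{Elements of proof}
In \cite{FW21} and \cite{CF23} a degenerating surface is cut along a short curve, and the resulting loops are filled using an isoperimetric inequality. These loops may contain arcs of $\Gamma$, which is why rectifiability is needed there. We instead enlarge the class of competitors. We embed $X$ into $\ell^\infty(X)$ and use Lipschitz maps which are only required to stay close to $X$ and to have boundary values close to $\gamma$. Thickenings of $X$ were used for related purposes in \cite{LWY20} and \cite{CF23}; here the boundary condition is relaxed as well. Every ball in $\ell^\infty(X)$ can be collapsed to a point by a $1$--Lipschitz map which moves points by at most its radius. Hence a loop with image of small diameter can be cut and capped at no cost in area, whatever its length. This is a version of Courant's pinching process \cite{Cou50}.

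After finitely many such operations no small non-contractible loops remain. The collar lemma, Mumford's theorem and the Courant-Lebesgue lemma then give compactness, much as in \cite{Jos85} and \cite{FW21}. We take the limit in $X_\omega$, following an idea of \cite{GW20} developed further in \cite{IW26}, and map it back to $X$. We observe that no area is lost in the limit, and that this forces the limit to be quasiconformal. The measurable Riemann mapping theorem then makes it isotropic, so there is no need to minimize an energy.

Multiple points are separated by adding three coordinates to the target, which are non-zero only on a thin collar. This is a variant of the cylinder constructions in \cite{Sta21}, \cite{Cre22}, \cite{CF23}. The area added by these coordinates only has to be bounded, so the collar can be confined to the rectifiable part of $\gamma$.

\section{Preliminaries}\label{sec:prelim}

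\subsection{Basic notation}\label{sec:basic}
We write $\ell(c)$ for the length of a curve $c$ and $|A|$ for the measure of a subset $A$ of a Riemannian surface. The distance to the empty set is infinite.

An elementary reduction strictly increases the Euler characteristic. Indeed, each cap adds $1$, and a discarded component arises only if there are two caps; it is not a sphere and so has characteristic at most $1$. Since $\chi\leq k$ for surfaces with $k$ boundary components, every surface has only finitely many reductions up to diffeomorphism.

Let $\omega$ be a non-principal ultrafilter on $\mathbb N$. The ultracompletion $X_\omega$ is the space of bounded sequences in $X$ with the pseudo-distance $\lim_\omega d(x_n,y_n)$, with points at distance zero identified. It is complete and contains $X$ as the classes of constant sequences. The class of $(x_n)$ is denoted $[x_n]$. Ultralimits of sequences of pointed spaces are defined in the same way.

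We verify the retraction property for the two additional examples in the introduction. Let $K\subset Y\subset X_\omega$ be as in its definition, with $K\neq\emptyset$. If $X=C(T)$ with $T$ compact then $K$ is equi-continuous, and $y\mapsto\min_{f\in K}(f+d(y,f))$ is the required map. Now let $X$ be an ultralimit of spaces $X_m$. Choose a dense sequence $(y_i)$ in $Y$ which starts in $K$ and contains a dense subset of $K$, and fix representing sequences for the $y_i$ in $K$. For each $N$ and almost every $m$, in the sense of the ultrafilter defining $X$, there are $N$ points in $X_m$ whose distances are within $1/N$ of those of $y_1,\dots,y_N$ and which agree with the fixed representatives where these are given. Taking for each $m$ the largest such $N\leq m$ yields an isometric embedding $Y\to X$ fixing $K$.

\subsection{Sobolev maps with values in metric spaces}\label{sec:Sobolev}
We refer to \cite{LW17}, \cite[Section 2]{FW21} and \cite{HKST15} for the following. Fix a Riemannian metric $g$ on $M$. A measurable, essentially separably valued map $u\colon M\to X$ is in $W^{1,2}(M,X)$ if the functions $d(u,y)$, $y\in X$, are in $W^{1,2}(M)$ and their gradients are bounded by a common $L^2$--function. At almost every $z$ such a map has an approximate metric derivative $\apmd u_z$, which is a semi-norm on $T_zM$. If the closure of a sequence $(y_i)$ contains almost all values of $u$ and $f_i=d(u,y_i)$, then almost everywhere
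\begin{equation}\label{eq:sup}
\apmd u_z(\xi)=\sup_i|(df_i)_z(\xi)|\qquad\text{for all $\xi\in T_zM$.}
\end{equation}

The jacobian $\jac(s)$ of a semi-norm $s$ on a Euclidean plane is $\pi$ divided by the area of $\{s\leq1\}$. It is continuous and monotone in $s$, and for every orthonormal basis $e_1,e_2$ we have
\begin{equation}\label{eq:jac}
\jac(s)\leq\tfrac\pi2\, s(e_1)\,s(e_2).
\end{equation}
Put $J_u(z):=\jac(\apmd u_z)$ and let $G_u(z)$ be the maximum of $\apmd u_z$ on the unit circle. The area and the Reshetnyak energy of $u$ on a Borel set $A$ are
$$\Area(u|_A):=\int_AJ_u,\qquad E_+^2(u|_A,g):=\int_AG_u^2.$$
The area does not depend on $g$, and the energy depends only on its conformal class. Neither increases under composition with a $1$--Lipschitz map. The John ellipse of a norm is the ellipse of largest area in its unit ball. One calls $u$ \emph{infinitesimally isotropic} on $A$ if, at almost every $z\in A$, the semi-norm $\apmd u_z$ is zero or is a norm whose John ellipse is round with respect to $g$.

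We will use three further facts. First, Sobolev maps whose traces agree along a common boundary curve can be glued \cite[Theorem 1.12.3]{KS93}. Secondly, if $h$ is a suitable constant multiple of the maximal function of $G_u$ then $\|h\|_{L^2}\leq C\|G_u\|_{L^2}$ and
\begin{equation}\label{eq:Hajlasz}
d(u(z),u(z'))\leq d_g(z,z')\,(h(z)+h(z'))
\end{equation}
for all $z,z'$ outside a null set and in the same component. Thirdly, area is lower semi-continuous: if maps $u_n$ of bounded energy with values in a finite-dimensional normed space converge to $u$ in $L^2$, then $\Area(u|_V)\leq\liminf\Area(u_n|_V)$ for every open $V\subset M$. This is \cite[Corollary 5.8]{LW17}, applied in charts, and rests on \cite{BI12}.

\subsection{Changing the conformal structure}
The first lemma is a local form of Morrey's $\eps$--conformality lemma. For orientable surfaces it follows from \cite[Theorem 1.2]{FW20}, and we use the same idea.

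\begin{lem}\label{lem:Morrey}
For $u\in W^{1,2}(M,X)$ and $\eps>0$ there is a Riemannian metric $g$ on $M$ such that $E_+^2(u|_A,g)\leq2\Area(u|_A)+\eps$ for all Borel sets $A\subset M$.
\end{lem}

\begin{proof}
Fix a metric $g_0$ and put $s_z:=\apmd u_z+\delta|\cdot|_{g_0}$, with $\delta>0$ so small that $\int_M(\jac(s_z)-J_u)<\eps/6$. Choose $L$ such that the $g_0$--energy of $u$ on $\{G_u>L\}$ is less than $\eps/3$. Define a measurable metric $g'$ to be $g_0$ on this set, and elsewhere to have the John ellipse of $s_z$ as its unit ball. In the second case $s_z\leq|\cdot|_{g'}\leq\sqrt2s_z$ by John's theorem, so with respect to $g'$ we have $G_u\leq1$ and $\jac(s_z)\geq1/2$. Therefore $E_+^2(u|_A,g')\leq2\Area(u|_A)+2\eps/3$ for all $A$.

The metric $g'$ lies between two constant multiples of $g_0$, so it is the almost everywhere limit of smooth metrics with uniform bounds of this kind. By dominated convergence the corresponding energy measures converge in total variation.
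\end{proof}

\begin{lem}\label{lem:straighten}
Let $u\in\Lambda(M,\gamma,X)$ and suppose that $G_u^2\leq CJ_u$ almost everywhere on a measurable set $A$, with respect to some metric $g_0$. Then there are a homeomorphism $\psi$ of $M$ and a Riemannian metric $g$ such that $u\circ\psi$ belongs to $\Lambda(M,\gamma,X)$, has the same area as $u$, and is infinitesimally isotropic with respect to $g$ on $\psi^{-1}(A)$.
\end{lem}

\begin{proof}
By \eqref{eq:jac}, at almost every $z\in A$ with $\apmd u_z\neq0$ this semi-norm is a norm whose John ellipse has eccentricity bounded in terms of $C$. Extend this field of ellipses by $g_0$--circles to all of $M$. In each conformal chart of $(M,g_0)$, the measurable Riemann mapping theorem for the plane or the half-plane \cite[Chapter 5]{AIM09} gives a quasiconformal change of coordinates which turns the ellipses into circles. The new transition maps are conformal or anti-conformal, up to the boundary by reflection. They define a smooth structure and a conformal class on $M$. As homeomorphic surfaces are diffeomorphic, we obtain a metric $g$ and a quasiconformal homeomorphism $\psi\colon(M,g)\to(M,g_0)$ whose differential takes circles to the given ellipses almost everywhere.

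Composition with $\psi$ preserves null sets and the spaces $W^{1,2}(M)$ and $W^{1,2}_0(M)$, and the chain rule holds. By \eqref{eq:sup}, the map $u\circ\psi$ is Sobolev with approximate metric derivative $\apmd u\circ d\psi$. This gives the assertions on area and isotropy. A Sobolev function with continuous trace is the sum of a Sobolev function continuous on $M$ and an element of $W_0^{1,2}(M)$. Applying this to the functions $d(u,y)$ shows that $\trace(u\circ\psi)=\trace(u)\circ\psi$.
\end{proof}

\section{Lipschitz approximation and pinching}\label{sec:approx}

Let $X$ be a complete metric space, viewed isometrically as a subset of $\V:=\ell^\infty(X)$, and let $\gamma\colon S\to X$ be a configuration. Recall that Lipschitz maps into $\V$ extend with the same constant. The two steps in the next proof are modelled on \cite[Lemma 4.8]{LW18} and on the Lipschitz approximation in \cite{LWY20}.

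\begin{lem}\label{lem:polygon}
Let $u\in\Lambda(M,\gamma,X)$ and $\eps>0$. There are a Lipschitz map $v\colon M\to\V$, a Lipschitz weakly monotone map $\varphi\colon\partial M\to S$ and a subdivision of $\partial M$ into arcs $I_i$ such that:
\begin{enumerate}
\item[(i)] $\Area(v)\leq\Area(u)+\eps$ and $\dist(v,X)\leq\eps$ on $M$.
\item[(ii)] Each $\varphi(I_i)$ has length at most $\eps$, and $v|_{I_i}$ parametrizes the straight segment between the values of $\gamma\circ\varphi$ at the endpoints of $I_i$ with constant speed.
\end{enumerate}
\end{lem}

\begin{proof}
We first modify $u$ near each boundary circle. Take coordinates $(s,t)\in S^1\times[0,1]$ on a collar of this circle, and a metric which is the product metric there. Let $\delta=2\pi/N$ with $N$ large and let $\mathcal E$ be the energy of $u$ on $\{t<\delta\}$; it tends to $0$ with $\delta$. The function $\mu(s):=\int_0^\delta G_u(s,t)\,dt$ satisfies $\int\mu^2\leq\delta\mathcal E$. By Fubini's theorem there is $t_0\in(0,\delta)$ such that $c_0:=u(\cdot,t_0)$ is a $W^{1,2}$--curve, is the trace of $u|_{\{t>t_0\}}$, and satisfies
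$$\int|c_0'|^2\leq\mathcal E/\delta,\qquad d(c_0(s),\trace(u)(s))\leq\mu(s)\quad\text{for almost every $s$.}$$
Averaging over $s_0$, we find points $s_i=s_0+i\delta$ at which the last inequality holds and such that $\sum\mu(s_i)^2\leq\mathcal E$. Put $I_i:=[s_i,s_{i+1}]$ and
$$m_i:=\mu(s_i)+\ell(c_0|_{I_i})+\mu(s_{i+1}).$$
Since $\sum\ell(c_0|_{I_i})^2\leq\delta\int|c_0'|^2\leq\mathcal E$, we have $\sum m_i^2\leq9\mathcal E$.

Let $c_1$ be the curve in $\V$ which equals $\trace(u)$ at the points $s_i$ and is affine on each $I_i$. On $I_i$ both $c_0$ and $c_1$ have length at most $m_i$, and $\|c_0-c_1\|\leq m_i$. By \eqref{eq:jac} the linear homotopy from $c_0$ to $c_1$ has area at most $\frac\pi2\sum m_i^2\leq15\mathcal E$. It stays within $3\sqrt{\mathcal E}$ of $X$. Replace $u$ by this homotopy on $\{t_0/2<t<t_0\}$ and by $c_1(s)$ on $\{t\leq t_0/2\}$. We obtain $u'\in W^{1,2}(M,\V)$ which is Lipschitz near $\partial M$. If $\trace(u)=\gamma\circ\varphi_0$, let $\varphi$ be the piecewise affine interpolation of $\varphi_0$ at the points $s_i$, so that $\varphi(I_i)=\varphi_0(I_i)$. For large $N$ the map $u'$ satisfies (ii), and almost everywhere it satisfies (i) with $\eps/2$ in place of $\eps$.

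Now let $h$ be as in \eqref{eq:Hajlasz} for $u'$. It is bounded near $\partial M$. On the set $A_\lambda$ obtained by removing a null set from $\{h\leq\lambda\}$ the map $u'$ is $2\lambda$--Lipschitz. Let $v$ be a $2\lambda$--Lipschitz extension of $u'|_{A_\lambda}$, chosen on each component of $M$. For large $\lambda$ we have $v=u'$ near $\partial M$. Since $h\in L^2$ we have $\lambda^2|M\setminus A_\lambda|\to0$ as $\lambda\to\infty$. Hence the area of $v$ on $M\setminus A_\lambda$ tends to $0$. Moreover every point of $M$ is within $o(1/\lambda)$ of $A_\lambda$, so $v(M)$ is within $o(1)$ of $u'(A_\lambda)$. This proves (i) for large $\lambda$.
\end{proof}

For the rest of this section let $U\subset S$ satisfy \eqref{eq:tame} and put $\Sigma:=\gamma(\overline U)$. Choose countably many open arcs $U_j\subset U$ on which $\gamma$ has finite length, and smooth functions $\rho_j\geq0$ with compact support in $U_j$, such that the sets $\{\rho_j>0\}$ cover $U$. After scaling the $\rho_j$ we may assume that
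\begin{equation}\label{eq:rho}
\sum_j\big(1+\ell(\gamma|_{U_j})\big)\,\|\rho_j\|_{C^1}\leq1.
\end{equation}
Fix a smooth embedding $\nu$ of $S$ into the Euclidean unit sphere of $\R^3$ and define
$$\theta:=\sum_j\rho_j\nu,\qquad\tilde\gamma:=(\gamma,\theta)\colon S\to\W:=\V\times\R^3.$$
We give $\W$ the supremum norm. The map $\theta$ is injective and non-zero on $U$ and vanishes on $S\setminus U$. Therefore $\tilde\gamma$ is injective. For Theorem~\ref{thm:main} one has $U=\emptyset$ and $\theta=0$, and the factor $\R^3$ may be ignored.

\begin{defn}
A sequence of Lipschitz maps $w_n=(u_n,\theta_n)\colon M\to\W$ is admissible if $\sup_n\Area(w_n)<\infty$ and there are numbers $\eps_n\to0$ and weakly monotone maps $\varphi_n\colon\partial M\to S$ such that
\begin{enumerate}
\item[(A1)] $\dist(u_n,X)\leq\eps_n$ on $M$,
\item[(A2)] $\|w_n-\tilde\gamma\circ\varphi_n\|\leq\eps_n$ on $\partial M$,
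\item[(A3)] $\theta_n$ is locally constant on the open set $\{\dist(u_n,\Sigma)>\eps_n\}$.
\end{enumerate}
The value of the sequence is $\limsup_n\Area(u_n)$.
\end{defn}

\begin{prop}\label{prop:admissible}
If $a(M,\gamma,X)<\infty$ then there is an admissible sequence on $M$ of value at most $a(M,\gamma,X)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:polygon} to the $n$--th term of an area minimizing sequence and call the resulting maps $v_n$ and $\varphi_n$. We take $\eps\leq1/n$ so small that, for $j\leq n$, every arc of length at most $\eps$ which meets $\spt\rho_j$ lies in $U_j$. Put $\theta^n:=\sum_{j\leq n}\rho_j\nu$. Attach a collar $\partial M\times[0,1]$ to $M$ along $\partial M\times\{0\}$, and define $w_n:=(v_n,0)$ on $M$ and
$$w_n(s,t):=\big(v_n(s),\,t\,\theta^n(\varphi_n(s))\big)$$
on the collar. We identify the enlarged surface with $M$ by a diffeomorphism. The first component of $w_n$ has zero area on the collar. Since $\theta^n\to\theta$ and $\|v_n-\gamma\circ\varphi_n\|\to0$ uniformly, (A1) and (A2) hold for suitable $\eps_n\to0$. So does (A3), because the second component of $w_n$ is non-zero only where $\varphi_n(s)\in U$.

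By \eqref{eq:jac} the area of $w_n$ on the collar is at most
$$\frac\pi2\int_{\partial M}\|\theta^n\circ\varphi_n\|\,\|v_n'\|+\frac\pi2\,\sup\|\theta^n\|\cdot\ell(\theta^n).$$
The second term is bounded by \eqref{eq:rho}. The arcs $\varphi_n(I_i)$ do not overlap, and $\ell(v_n|_{I_i})\leq\ell(\gamma|_{\varphi_n(I_i)})$. By the choice of $\eps$ the integral is thus at most $\sum_j\sup\rho_j\cdot\ell(\gamma|_{U_j})\leq1$.
\end{proof}

\begin{prop}\label{prop:pinch}
Let $(w_n)$ be an admissible sequence on $M$. If there are non-contractible closed curves $c_n$ in $M$ with $\diam w_n(c_n)\to0$, then some reduction of $M$ carries an admissible sequence whose value is at most that of $(w_n)$.
\end{prop}

\begin{proof}
Fix $n$, let $p\in w_n(c_n)$ and put $r:=\diam w_n(c_n)+1/n$. Define $\Pi\colon\W\to\W$ in each coordinate by
$$\Pi(x)_i:=x_i-\max\{-r,\min\{r,x_i-p_i\}\}.$$
This map is $1$--Lipschitz, moves points by at most $r$, sends the ball $B(p,r)$ to $p$, and acts separately on $\V$ and $\R^3$. Hence $\Pi\circ w_n$ satisfies (A1)--(A3) with $\eps_n+r$ in place of $\eps_n$, and neither $\Area(w_n)$ nor $\Area(u_n)$ has increased.

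The map $\Pi\circ w_n$ equals $p$ on an open neighborhood of $c_n$. This neighborhood contains a non-contractible smooth simple closed curve disjoint from $\partial M$: push $c_n$ into the interior, put it in general position, and split it at double points, each time keeping a non-contractible loop. Perform the elementary reduction along this curve and extend $\Pi\circ w_n$ by $p$ over the caps. This preserves (A1)--(A3) and adds no area. Along a subsequence the resulting surfaces are all diffeomorphic.
\end{proof}

\section{Short loops and compactness}\label{sec:dichotomy}

The next proposition shows that a sequence of bounded area can degenerate only along loops with small image. The arguments adapt those of \cite[Sections 3, 5, 6 and 8]{FW21}.

\begin{prop}\label{prop:dichotomy}
Let $Z$ be a complete metric space and $\tilde\gamma\colon S\to Z$ an injective configuration. Let $w_n\in W^{1,2}(M,Z)$ be continuous maps of uniformly bounded area, and let $\varphi_n\colon\partial M\to S$ be weakly monotone with $\sup_{\partial M}d(w_n,\tilde\gamma\circ\varphi_n)\to0$. After passing to a subsequence, one of the following holds.
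\begin{enumerate}
\item[(a)] There are non-contractible closed curves in $M$, each consisting of a curve $\alpha_n$ and a possibly empty arc $\beta_n\subset\partial M$, such that $\ell(w_n\circ\alpha_n)\to0$ and $\diam\varphi_n(\beta_n)\to0$.
\item[(b)] After precomposing $w_n$ and $\varphi_n$ with a diffeomorphism of $M$ depending on $n$, the maps $\varphi_n$ converge uniformly, and there are a Riemannian metric $g$ and a constant $C$ such that for all $n$ and all Borel sets $A\subset M$
\begin{equation}\label{eq:energy-area}
E_+^2(w_n|_A,g)\leq C\Area(w_n|_A)+C/n.
\end{equation}
\end{enumerate}
\end{prop}

In case (a) the images under $w_n$ of the closed curves have diameters tending to zero.

\begin{proof}
We may treat the components of $M$ one after the other, so let $M$ be connected. The statement is not affected by perturbations of $\varphi_n$ which tend to zero uniformly, so we may assume that the $\varphi_n$ are homeomorphisms. Uniform continuity of $\tilde\gamma^{-1}$ then gives:
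\begin{itemize}
\item[$(*)$] If $A_n\subset\partial M$ and $\diam w_n(A_n)\to0$ then, for large $n$, the set $A_n$ lies in an arc $I_n\subset\partial M$ with $\diam\varphi_n(I_n)\to0$.
\end{itemize}
We assume that no subsequence satisfies (a), and prove (b).

Let $g_n$ be given by Lemma~\ref{lem:Morrey} for $w_n$ and $\eps=1/n$. The energies $E_+^2(w_n,g_n)$ are bounded by some constant $K$. By uniformization we may assume that $g_n$ has curvature $-1$, $0$ or $1$ and geodesic boundary, and area $1$ in the flat case. If $M$ is a disc then, after precomposing with diffeomorphisms, $g_n$ is conformal to the Euclidean metric on $\overline D$ and $\varphi_n$ takes three fixed points to three fixed points. In this case \eqref{eq:energy-area} holds.

Suppose that $M$ is not a disc. Let $N_n$ be obtained from the orientation double cover of $(M,g_n)$ by identifying the two points above each point of $\partial M$. This is a closed, connected, orientable surface of curvature $-1$ or $0$, whose genus and area do not depend on $n$. It has an isometric involution $\sigma_n$ with quotient map $q_n\colon N_n\to(M,g_n)$. The fixed point set $F_n$ of $\sigma_n$ is mapped bijectively onto $\partial M$.

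We claim that the systoles of the $N_n$ are bounded away from zero. If not, then along a subsequence $N_n$ contains a conformally embedded cylinder $S^1\times(0,L_n)$ with $L_n\to\infty$ whose circles $c_t=S^1\times\{t\}$ are non-contractible. This is the collar lemma \cite[Theorem 4.1.1]{Bus10} in the hyperbolic case and is elementary for tori. By the Cauchy-Schwarz inequality,
$$\int_0^{L_n}\ell(w_n\circ q_n\circ c_t)^2\,dt\leq2\pi\cdot2K.$$
By Sard's theorem almost every $c_t$ is transverse to $F_n$. We can thus choose transverse circles $c^n$ with $\ell(w_n\circ q_n\circ c^n)\to0$. If $c^n$ misses $F_n$ then $q_n\circ c^n$ is non-contractible, because $N_n\setminus F_n$ covers the interior of $M$. Otherwise $F_n$ divides $c^n$ into finitely many arcs, and by $(*)$ the projections of all their endpoints lie in one arc $I_n$ with $\diam\varphi_n(I_n)\to0$. Close up the projection of each of these arcs by a subarc of $I_n$. If all the resulting loops were contractible then, lifting the homotopies to the orientation cover, we could deform $c^n$ in $N_n$ into the arc $q_n^{-1}(I_n)$. So one of them is non-contractible. In both cases we obtain (a), which proves the claim.

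By Mumford's compactness theorem (see \cite[Section 4.4]{DHT10}, which includes the flat case) we may pass to a subsequence and identify $N_n$ with $(N,h_n)$, where $N$ is fixed and $h_n$ converges smoothly to a metric $h$. Being isometries, the $\sigma_n$ converge smoothly along a further subsequence to an isometric involution $\sigma$ of $(N,h)$. For large $n$ let $m_n(x)$ be the $h_n$--midpoint of $x$ and $\sigma_n(\sigma(x))$. The maps $m_n$ converge smoothly to the identity and satisfy $m_n\circ\sigma=\sigma_n\circ m_n$. They therefore descend to uniformly biLipschitz diffeomorphisms from $(N,h)/\sigma$ to $(M,g_n)$. Identifying the former with $(M,g)$ for some metric $g$ and precomposing with these maps, we obtain \eqref{eq:energy-area}.

It remains to prove, for all $M$, that $(\varphi_n)$ is equi-continuous; then (b) follows from the Arzel\`a-Ascoli theorem. If it is not then, along a subsequence, there are arcs $J_n\subset\partial M$ shrinking to a point $\zeta$ with $\inf_n\diam\varphi_n(J_n)>0$. The energies $E_+^2(w_n,g)$ are bounded. The Courant-Lebesgue lemma \cite[Lemma 7.3]{LW17}, applied in a chart around $\zeta$, gives semicircles $\alpha_n$ about $\zeta$ which enclose $J_n$, have radii tending to zero, and satisfy $\ell(w_n\circ\alpha_n)\to0$. By $(*)$ the endpoints of $\alpha_n$ bound an arc $\beta_n\subset\partial M$ with $\diam\varphi_n(\beta_n)\to0$. For large $n$ this arc cannot contain $J_n$, so it is the one not enclosed by $\alpha_n$. If $M$ is a disc then $\beta_n$ contains two of the three fixed points, which is impossible. Otherwise $\alpha_n\cup\beta_n$ is homotopic to a boundary circle and hence non-contractible. This gives (a), a contradiction.
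\end{proof}

\section{Limits in the ultracompletion}\label{sec:limit}

We now turn approximate solutions in $\V=\ell^\infty(X)$ into solutions in $X$. The first part of the proof is a special case, for surfaces, of the constructions in \cite{GW20} and \cite{IW26}, and we give a direct argument.

\begin{prop}\label{prop:limit}
Let $X$ have the retraction property, let $\gamma\colon S\to X$ be a configuration and let $\Sigma\subset\gamma(S)$ be compact, possibly empty. Let $u_n\in W^{1,2}(M,\V)$ be continuous maps with uniformly bounded energies $E_+^2(u_n,g)$. Suppose that for some constant $C$ and some $\eps_n\to0$:
\begin{enumerate}
\item[(i)] $\dist(u_n,X)\leq\eps_n$ on $M$, and $u_n|_{\partial M}$ converges uniformly to $\gamma\circ\varphi$ for a weakly monotone map $\varphi$;
\item[(ii)] $E_+^2(u_n|_A,g)\leq C\Area(u_n|_A)+\eps_n$ for all Borel sets $A\subset\{\dist(u_n,\Sigma)>\eps_n\}$;
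\item[(iii)] $\limsup_n\Area(u_n)\leq a(M,\gamma,X)$.
\end{enumerate}
Then equality holds in (iii), and there is an area minimizer $v\in\Lambda(M,\gamma,X)$ which is infinitesimally isotropic outside $v^{-1}(\Sigma)$ with respect to some Riemannian metric on $M$.
\end{prop}

\begin{proof}
We first construct a limit. Let $Q\subset\gamma(S)$ be countable and dense. For $p\in Q$ the functions $\|u_n-p\|$ have uniformly bounded boundary values and gradients bounded in $L^2$, so they are bounded in $W^{1,2}(M)$. Consequently the functions $d_n(z,z'):=\|u_n(z)-u_n(z')\|$ are bounded in $W^{1,2}(M\times M)$. Using Rellich's theorem, pass to a subsequence such that $d_n$ and all $\|u_n-p\|$ with $p\in Q$ converge almost everywhere, and such that $G_{u_n}$ converges weakly in $L^2$ to a function $G$. Relabel this subsequence and let $\omega$ be the ultrafilter in the retraction property. For almost every $z$ the sequence $(u_n(z))$ is bounded, and we put
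$$u(z):=[u_n(z)]\in\V_\omega.$$
By (i) this point lies in $X_\omega$.

Call $z'$ good if $(u_n(z'))$ is bounded and $d_n(\cdot,z')$ converges almost everywhere. Almost every point is good. Given $r>0$, partition $M$ into finitely many Borel sets $B$ of positive measure and diameter at most $r$. By \eqref{eq:Hajlasz} and Fatou's lemma,
$$\sum_B\frac1{|B|}\int_B\int_Bd(u(z),u(z'))^2\,dz\,dz'\leq C'r^2$$
with $C'$ independent of $r$. Hence there are good points $z_B\in B$ such that $\sum_B\int_Bd(u,u(z_B))^2\leq C'r^2$. Let $(y_i)$ enumerate $Q$ together with the points $u(z_B)$ obtained for $r=1,\frac12,\frac13,\dots$. Its closure $Y\subset X_\omega$ is separable and contains $\gamma(S)$ and almost all values of $u$.

Write $y_i=[y_{i,n}]$, where $y_{i,n}$ is $y_i\in Q$ or $u_n(z_B)$, respectively. The functions $f_{i,n}:=\|u_n-y_{i,n}\|$ are bounded in $W^{1,2}(M)$ and converge almost everywhere to $f_i:=d(u,y_i)$. So they converge in $L^2$ and weakly in $W^{1,2}$, and $|\nabla f_i|\leq G$. It follows that $u\in W^{1,2}(M,Y)$. The traces converge as well. Thus $d(\trace(u),p)=d(\gamma\circ\varphi,p)$ almost everywhere for each $p\in Q$, which means that $\trace(u)=\gamma\circ\varphi$.

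Next we consider the area. For fixed $N$ the map $(f_{1,n},\dots,f_{N,n})$ into $\R^N$ with the supremum norm is the composition of $u_n$ with a $1$--Lipschitz map. By lower semi-continuity the area of $(f_1,\dots,f_N)$ on an open set $V\subset M$ is at most $\liminf_n\Area(u_n|_V)$. Letting $N\to\infty$ and using \eqref{eq:sup} and monotone convergence, we get
\begin{equation}\label{eq:lsc}
\Area(u|_V)\leq\liminf_{n\to\infty}\Area(u_n|_V).
\end{equation}
Let $P\colon Y\to X$ be $1$--Lipschitz and the identity on $\gamma(S)$. Then $v:=P\circ u$ belongs to $\Lambda(M,\gamma,X)$, and
$$a(M,\gamma,X)\leq\Area(v)\leq\Area(u)\leq\liminf_{n\to\infty}\Area(u_n)\leq a(M,\gamma,X).$$
So $v$ is an area minimizer, equality holds in (iii), $\Area(u_n)\to\Area(u)$, and $J_v=J_u$ almost everywhere. Applying \eqref{eq:lsc} to complements, we conclude that
\begin{equation}\label{eq:usc}
\limsup_{n\to\infty}\Area(u_n|_B)\leq\Area(u|_B)\quad\text{for all compact $B\subset M$.}
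\end{equation}

We finally show that $v$ is quasiconformal outside $v^{-1}(\Sigma)$. For almost every $z$ we have $\|u_n(z)-p\|\to d(u(z),p)$ for all $p\in Q$, hence uniformly in $p\in\gamma(S)$. In particular $\dist(u_n,\Sigma)\to\dist(u,\Sigma)$ almost everywhere. Let $B$ be a compact subset of $\{u\notin\Sigma\}$ and put $B_n:=B\cap\{\dist(u_n,\Sigma)>\eps_n\}$. Then $1_{B_n}\to1_B$ almost everywhere, so $1_{B_n}\nabla f_{i,n}$ converges weakly in $L^2$ to $1_B\nabla f_i$. By (ii) and \eqref{eq:usc},
$$\int_B|\nabla f_i|^2\leq\liminf_{n\to\infty}E_+^2(u_n|_{B_n},g)\leq C\int_BJ_u.$$
As $B$ is arbitrary, $|\nabla f_i|^2\leq CJ_u$ almost everywhere on $\{u\notin\Sigma\}$. This set contains $\{v\notin\Sigma\}$ because $P$ fixes $\Sigma$. By \eqref{eq:sup} we obtain
$$G_v^2\leq G_u^2\leq CJ_u=CJ_v$$
almost everywhere on $\{v\notin\Sigma\}$. Lemma~\ref{lem:straighten} completes the proof.
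\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use the notation of Section~\ref{sec:approx}. By Proposition~\ref{prop:admissible}, at least one surface among $M$ and its reductions carries an admissible sequence of value at most $\hat a$. Let $M^*$ be such a surface with the largest possible Euler characteristic, and let $w_n=(u_n,\theta_n)$ be such a sequence on $M^*$.

Apply Proposition~\ref{prop:dichotomy} to $(w_n)$ and $\tilde\gamma$. In case (a), Proposition~\ref{prop:pinch} would contradict the choice of $M^*$. So (b) holds, and we replace $(w_n)$ by the reparametrized subsequence, which is still admissible. By \eqref{eq:energy-area} the energies of the $u_n$ are bounded. Condition (i) of Proposition~\ref{prop:limit} follows from (A1), (A2) and the convergence of $\varphi_n$. On $\{\dist(u_n,\Sigma)>\eps_n\}$ the maps $w_n$ and $u_n$ have the same approximate metric derivative by (A3). Hence \eqref{eq:energy-area} gives condition (ii), after enlarging $\eps_n$. Condition (iii) holds because
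$$\limsup_{n\to\infty}\Area(u_n)\leq\hat a\leq a(M^*,\gamma,X).$$
Proposition~\ref{prop:limit} shows that $a(M^*,\gamma,X)=\hat a$ and provides the required minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:general} with $U=\emptyset$. By \eqref{eq:Douglas} we must have $M^*=M$.
\end{proof}

For Corollary~\ref{cor:fixed} we need to undo a reduction without adding area.

\begin{lem}\label{lem:handles}
Suppose that $k=1$ or that any two points of $\gamma(S)$ are joined by a rectifiable curve in $X$. If $M'$ is a reduction of $M$ and $u\in\Lambda(M',\gamma,X)$, then there is $v\in\Lambda(M,\gamma,X)$ with $\Area(v)=\Area(u)$.
\end{lem}

\begin{proof}
We may assume that the reduction is elementary. Then $M$ is recovered by removing one or two discs from the interior of $M'$ and gluing in a surface along the resulting circles. The discs can be moved into any given open subsets of their components. It is therefore enough to modify $u$, keeping its area and trace, so that it equals one and the same point $x_0$ on some disc in each component of $M'$.

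In a boundary collar of a given component choose a parallel circle $c$ such that $u|_c$ is a $W^{1,2}$--curve which is the trace of $u$ from both sides. By absolute continuity on transversal segments we may assume that $u(c)$ is joined to $\gamma(S)$ by a rectifiable curve. Cut along $c$ and insert an annulus $c\times[0,1]$ on which the map is $(s,t)\mapsto u(s)$. On a rectangle in this annulus the map has the form $\beta\circ\lambda$, where $\beta$ is a Lipschitz curve defined on an interval and $\lambda$ is a real Sobolev function, namely arc length. Using a cut-off function, make $\lambda$ constant on a disc inside the rectangle. The map then equals a point $x\in u(c)$ on this disc. If $k=1$ then $M'$ is connected and we take $x_0=x$. Otherwise fix $x_0\in\gamma(S)$ and replace the map on the disc by a radial one, which runs through a Lipschitz curve from $x$ to $x_0$ and equals $x_0$ near the center. All inserted pieces factor locally through curves and so have zero area.
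\end{proof}

The hypothesis of the lemma holds if $\gamma$ is rectifiable and $\Lambda(M,\gamma,X)\neq\emptyset$ for some connected $M$. Indeed, a Sobolev map is absolutely continuous on almost every member of a family of parallel arcs joining two given boundary circles.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Theorem~\ref{thm:general} gives a map of area $\hat a\leq a(M,\gamma,X)$ on $M$ or on a reduction of $M$. In the second case apply Lemma~\ref{lem:handles}.
\end{proof}

We can now also compare \eqref{eq:Douglas} with the Douglas condition of \cite{FW21}. For $M$ connected and orientable of genus $p$, the latter involves only the connected surfaces of smaller genus and the surfaces with two components and total genus $p$. Every other reduction of $M$ is a reduction of one of these. By Lemma~\ref{lem:handles} the two conditions thus agree for rectifiable curves.

\section{Courant's condition of cohesion}

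The following theorem answers the question from \cite{FW21} and \cite{FW20} mentioned in the introduction. Condition (ii) is the form of cohesion used in those papers.

\begin{thm}\label{thm:cohesion}
Let $X$, $\Gamma$ and $M$ be as in Theorem~\ref{thm:main}, but do not assume the Douglas condition. Suppose there are an area minimizing sequence of continuous maps $u_n\in\Lambda(M,\Gamma,X)$ and $\eta>0$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $\diam u_n(c)\geq\eta$ for all $n$ and all non-contractible closed curves $c$ in $M$;
\item[(ii)] $\Gamma$ is rectifiable and $\ell(u_n\circ c)\geq\eta$ for all such $n$ and $c$.
\end{enumerate}
Then $\Lambda(M,\Gamma,X)$ contains an area minimizer which is infinitesimally isotropic with respect to some Riemannian metric on $M$.
\end{thm}

\begin{proof}
Let $\gamma\colon S\to\Gamma$ be a homeomorphism and write $u_n|_{\partial M}=\gamma\circ\varphi_n$. Apply Proposition~\ref{prop:dichotomy} to $(u_n)$ and $\gamma$. Case (a) contradicts (i). It also contradicts (ii), because for rectifiable $\gamma$ the length of $u_n\circ\beta_n$ equals that of $\gamma$ on the arc $\varphi_n(\beta_n)$ and so tends to zero. Thus (b) holds, and Proposition~\ref{prop:limit} applies with $\Sigma=\emptyset$.
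\end{proof}

\section{Curves which bound no area minimizing disc}

In this section we prove Theorem~\ref{thm:examples}. Let $u\in W^{1,2}(D,\R^2)$ have continuous trace $c$. Writing $u$ as the harmonic extension of $c$ plus an element of $W_0^{1,2}$, we see that
\begin{itemize}
\item[$(**)$] $u$ is the $W^{1,2}$--limit of smooth maps on $\overline D$ whose boundary values converge uniformly to $c$.
\end{itemize}
Let $\operatorname{wind}(c,\cdot)$ be the winding number of $c$. The degree formula for smooth maps and $(**)$ give $\int_Db(u)\det du=\int_{\R^2}b\cdot\operatorname{wind}(c,\cdot)$ for all smooth $b$ with compact support disjoint from $c$. Hence for every open set $\Omega\subset\R^2$ disjoint from $c$,
\begin{equation}\label{eq:wind}
\int_{u^{-1}(\Omega)}|\det du|\geq\int_\Omega|\operatorname{wind}(c,y)|\,dy.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
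Let $\Gamma:=\{(z,z^2):|z|=1\}\subset\C^2$. If $x=(x_1,x_2)$ belongs to $\Lambda(\overline D,\Gamma,\C^2)$ then $J_x\geq|\det dx_1|+|\det dx_2|$, and \eqref{eq:wind} gives
\begin{equation}\label{eq:3pi}
\Area(x)\geq\pi+2\pi=3\pi.
\end{equation}

We first lower this value by adding one dimension. On $Y:=\C^2\times\R$ put
$$N(x,t):=\Big((|x|^2+t^2)^2+\eps\,t\,|x_1|^2\operatorname{Re}x_1\Big)^{1/4}.$$
Fix $\eps>0$ so small that $N^4$ is convex and $N(x,t)\geq\frac12(|x|^2+t^2)^{1/2}$. Then $N$ is a norm with $N(x,0)=|x|$. For $h\in C_c^\infty(D)$ consider $v_\tau(z):=(z,z^2,\tau h(z))$, and put $\lambda(z):=1+4|z|^2$. The semi-norm $s=\apmd(v_\tau)_z$ satisfies
$$s(\xi)^4=\lambda^2+\eps\tau\,dh(\xi)\operatorname{Re}\xi+O(\tau^2)\qquad\text{for $|\xi|=1$.}$$
Since $1/\jac(s)$ is the mean of $s^{-2}$ over the unit circle, we find
$$\Area(v_\tau)=3\pi+\frac{\eps\tau}4\int_D\frac{\partial_1h}{\lambda}+O(\tau^2),$$
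where $\partial_1$ is the derivative in the real direction. As $\partial_1\lambda\not\equiv0$, we can choose $h$ such that the integral is not zero. Therefore $a_Y:=a(\overline D,\Gamma,Y)<3\pi$.

Now let $X:=\C^2\times\ell^1$, with real $\ell^1$, and define $T\colon X\to Y$ by $T(x,y):=(x,\sum_ny_n)$. Give $X$ the equivalent norm
$$\|(x,y)\|:=\max\Big\{N(T(x,y)),\tfrac12\|y\|_{\ell^1}\Big\}+\sum_n\frac{|y_n|}n.$$
The map $T$ is $1$--Lipschitz. If $e_n$ is the $n$--th basis vector of $\ell^1$, then $(x,t)\mapsto(x,te_n)$ is a $(1+2/n)$--Lipschitz map from $Y$ to $X$. All these maps fix $\Gamma$, so $a(\overline D,\Gamma,X)=a_Y$.

Suppose that $u=(x,y)\in\Lambda(\overline D,\Gamma,X)$ has area $a_Y$. Then so has $T\circ u$, and hence $J_u=J_{T\circ u}$ almost everywhere. For every $n$ we have, almost everywhere,
$$\apmd u\geq\apmd(T\circ u)+|dy_n|/n.$$
Two norms which are ordered and have the same jacobian are equal. Thus $dy_n=0$ almost everywhere on $A:=\{J_{T\circ u}>0\}$, for all $n$. The partial sums of $\sum y_n$ converge weakly in $W^{1,2}(D)$, so the gradient of $\sum y_n$ also vanishes almost everywhere on $A$. It follows that $J_x=J_{T\circ u}$ on $A$. Outside $A$ the differential of $T\circ u$ has rank at most one, and so has $dx$. We conclude that $\Area(x)=a_Y<3\pi$, contradicting \eqref{eq:3pi}.
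\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Put $h(x):=x\sin(1/x)$ with $h(0)=0$, put $\kappa(x):=x^2(1-x^2)$, and let
$$K:=\{(x,y)\in\R^2:|x|\leq1,\ |y-h(x)|\leq\kappa(x)\}.$$
Let $\gamma$ run along the graph of $h-\kappa$ from $x=-1$ to $x=1$ and return along the graph of $h+\kappa$. Its only multiple point is a double point at the origin, and it is locally rectifiable elsewhere. Its image $\partial K$ is a null set, and it winds once around each interior point of $K$. By \eqref{eq:wind}, every $u\in\Lambda(\overline D,\gamma,\R^2)$ has area at least $|K|$. If equality holds then
\begin{equation}\label{eq:outside}
\det du=0\quad\text{almost everywhere on $\{u\notin K\}$.}
\end{equation}

We show that $a(\overline D,\gamma,\R^2)=|K|$. Put $H(t):=h(t^3)$, so that $|H|\leq|t|^3$ and $|H'|\leq6/|t|$. Let $\delta\in(0,\frac12)$ be a zero of $H$. On the rectangle $[-1,1]\times[0,1]$, which is biLipschitz to $\overline D$, define
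$$u_\delta(t,s):=\big(t^3,\ \chi(t,s)H(t)+(2s-1)\kappa(t^3)\big),$$
where $\chi=1$ for $|t|>\delta$ and $\chi=\max\{0,1-t^{-2}\min\{s,1-s\}\}$ for $0<|t|\leq\delta$. This map extends continuously to $t=0$, is locally Lipschitz away from $t=0$, and parametrizes $\gamma$ on the boundary. For $|t|\leq\delta$ the function $\chi(t,\cdot)$ is supported on a set of measure $2t^2$, on which $|\nabla(\chi H)|\leq C/|t|$. Hence $u_\delta$ is Sobolev. Moreover
$$\Area(u_\delta)\leq|K|+\int_{-\delta}^\delta6t^2|H(t)|\,dt,$$
which tends to $|K|$ as $\delta\to0$.

Next, let $A:=K\cap\{x\leq-\frac12\}$ and $B:=K\cap\{x\geq\frac12\}$. A curve in $K$ from $A$ to $B$ crosses each line $x=x_j:=(\pi j+\frac\pi2)^{-1}$, $j\geq1$, at a height within $x_j^2$ of $(-1)^jx_j$. It therefore has infinite length. Let $\eps>0$. By the Arzel\`a-Ascoli theorem there is an open set $V\supset K$ in which the inner distance from $A$ to $B$ exceeds $2/\eps$. Truncating and mollifying $\eps$ times the inner distance to $A$, we get a smooth function $f$ near $K$ with $|df|\leq\eps$, $f|_A=0$ and $f|_B=1$. Let $0\leq\xi\leq1$ be a smooth function with compact support in the domain of $f$ which equals $1$ near $K$. The form $\zeta:=f\,d\xi$ vanishes near $K$.

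Suppose now that $u\in\Lambda(\overline D,\gamma,\R^2)$ has area $|K|$. Choose two arcs of $S^1$ which $\trace(u)$ maps into $A$ and $B$, respectively. Choose $\psi\in C^\infty(\overline D)$, independently of $\eps$, whose restriction to $S^1$ decreases by $1$ along the first arc, increases by $1$ along the second, and is locally constant elsewhere. By Stokes' theorem, $(**)$ and \eqref{eq:outside},
$$\int_Dd\psi\wedge u^*\zeta=-\int_D\psi\,u^*d\zeta=0.$$
Since $d(\xi f)=\xi\,df+\zeta$, a second application of Stokes' theorem gives
$$1=\Big|\int_{S^1}(f\circ\trace(u))\,d\psi\Big|=\Big|\int_Dd\psi\wedge u^*(\xi\,df)\Big|\leq\eps\int_D|d\psi|\,|du|.$$
This is false for small $\eps$, so the infimum is not attained.
\end{proof}

\end{document}
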